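\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 1.1}
\newtheorem*{secondthm}{Theorem 1.2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Ds}{D_{\mathrm{spec}}}
\newcommand{\Dl}{D_{\mathrm{len}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
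\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\dist}{dist}

\title{Almost Isospectral Hyperbolic Manifolds and Sharp Thresholds for Multiplicity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper is about how close the spectra of two closed hyperbolic $d$-manifolds can be when the manifolds are not isospectral. Kelmer showed that such manifolds cannot differ in only $o(T)$ eigenvalues with spectral parameter at most $T$. They also cannot differ in only $O(e^{\alpha T})$ closed geodesics of length at most $T$, if $\alpha<\rho=(d-1)/2$. He left open whether these thresholds are sharp.

Our main theorem shows that both are sharp for $d=2$ and for every odd $d\ge3$. We construct non-isospectral pairs whose length spectra agree outside a single arithmetic progression, and whose spectral parameters agree outside finitely many arithmetic progressions. The number of unmatched geodesics is of order $e^{\rho T}/T$, and we prove that a discrepancy of smaller order forces isospectrality in every dimension. For eigenvalues, Bartel and Page had established sharpness for orbifolds of dimension three.
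\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicity one for spectra}
A newform is determined by all but finitely many of its Hecke eigenvalues, and by a theorem of Ramakrishnan \cite{Ram} one may even discard a set of primes of density less than $\frac18$. The Laplace eigenvalues and the closed geodesics of a hyperbolic manifold show a similar redundancy. Elstrodt, Grunewald and Mennicke \cite[Thm.~3.3]{EGM} proved that two closed hyperbolic $3$-manifolds are isospectral once all but finitely many of their eigenvalues agree. They asked whether a sparse infinite set of exceptions can be allowed. The statement about finitely many exceptions was extended by Bhagwat and Rajan \cite{BR1,BR2}, and recently by Pujahari and Satpathy \cite{PS}.

To measure sparseness we need some notation. Throughout the paper a \emph{hyperbolic manifold} is closed, connected and orientable, and has curvature $-1$. If $M$ has dimension $d$, we put $\rho=(d-1)/2$. We write $m_M(r)$ for the multiplicity of the Laplace eigenvalue $\rho^2+r^2$ on functions, and $\nu_M(\ell)$ for the number of oriented primitive closed geodesics of length $\ell$. For two such manifolds, set
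\[
\Ds(T)=\sum_{0\le r\le T}|m_{M_1}(r)-m_{M_2}(r)|,\qquad
\Dl(T)=\sum_{\ell\le T}|\nu_{M_1}(\ell)-\nu_{M_2}(\ell)|.
\]
The trivial bounds are $\Ds(T)=O(T^d)$ and $\Dl(T)=O(e^{2\rho T}/T)$.

\subsection{The known thresholds}
The question from \cite{EGM} was answered by Kelmer \cite[Thms.~1 and 2]{Ke}. He proved that $M_1$ and $M_2$ are isospectral under either of the conditions
\begin{equation}\label{eq:kelmer}
\Ds(T)=o(T),\qquad\text{or}\qquad \Dl(T)=O(e^{\alpha T})\ \text{ for some }\alpha<\rho .
\end{equation}
Both are far below the trivial bounds, and Kelmer asked how far they can be relaxed. For eigenvalues he suggested that $o(T^d)$ might be enough. For lengths he left the sharpness of the exponent $\rho$ open. He did construct non-isospectral pairs in which the proportion of unmatched geodesics is arbitrarily small \cite[Thm.~5]{Ke}. Their volumes tend to infinity, and he pointed out that a positive density threshold might still hold when the volume is bounded.

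The closest earlier work is that of Bartel and Page \cite{BP}. They showed that the pairs of $3$-orbifolds in the construction of Vign\'eras \cite{Vi} always satisfy $\Ds(T)=O(T)$, although they need not be isospectral. Thus the first threshold is sharp for orbifolds of dimension three. The reason is that the two spectra can only differ in forms induced from a quadratic extension, a mechanism which goes back to Labesse and Langlands \cite{LL} and to Rajan \cite{Ra}. This analysis concerns quaternion algebras, so it reaches hyperbolic space only in dimensions two and three. To our knowledge, the first threshold has not been shown to be sharp in any higher dimension, and the second has not been shown to be sharp in any dimension.

\subsection{Statement and discussion of the main theorem}

\begin{thm}\label{thm:main}
Let $d=2$ or let $d\ge3$ be odd. There are non-isospectral hyperbolic $d$-manifolds $M_1,M_2$ of equal volume, and a number $\ell_0>0$, with the following properties.
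\begin{enumerate}
\item[(a)] $\nu_{M_1}(\ell)=\nu_{M_2}(\ell)$ for every $\ell\notin\ell_0\Z$.
\item[(b)] The eigenvalues below $\rho^2$ agree, and $m_{M_1}(r)-m_{M_2}(r)$ is periodic for $r>0$ with period $2\pi/\ell_0$. Moreover $\Ds(T)=cT+O(1)$ with $c>0$.
\item[(c)] $\Dl(T)\asymp e^{\rho T}/T$ as $T\to\infty$.
\end{enumerate}
\end{thm}

The order of magnitude in (c) is the smallest possible. This follows from a refinement of the second criterion in \eqref{eq:kelmer}.

\begin{thm}\label{thm:rigid}
Let $d\ge2$. Two hyperbolic $d$-manifolds with $\Dl(T)=o(e^{\rho T}/T)$ are isospectral.
\end{thm}

The main work lies in the odd dimensions. As in the construction of Vign\'eras, our two groups are locally conjugate, here by a similitude of a quadratic form. We match their conjugacy classes by hand, one characteristic polynomial at a time. The matching can only fail when the polynomial factors in a particular way over the field of definition. In high dimension many types of factorization are possible, and they would produce far too many exceptions.

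To exclude them, we let the two groups be extensions of a common subgroup by cyclic groups of prime order $p$. We arrange that every element outside the common subgroup has a $p$-adically irreducible factor of degree $d-1$. Only a quadratic factor can then split off, and auxiliary primes force it to generate one fixed field. The exceptional lengths are therefore multiples of the logarithm of a single unit. The statements about eigenvalues follow from the Selberg trace formula, and no automorphic representations are needed.

Our construction does not cover even dimensions $d\ge4$, and we do not know the correct thresholds there.

\subsection{Consequences}
Theorems \ref{thm:main} and \ref{thm:rigid}, together with \eqref{eq:kelmer}, give the following.

\begin{cor}
For $d=2$ and for odd $d\ge3$, each of the conditions $\Ds(T)=o(T)$ and $\Dl(T)=o(e^{\rho T}/T)$ implies isospectrality. In neither of them can $o$ be replaced by $O$.
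\end{cor}

A single pair from Theorem \ref{thm:main} also rules out the density thresholds considered in \cite{Ke}.

\begin{cor}
In these dimensions there are non-isospectral hyperbolic manifolds whose eigenvalues, and whose lengths of closed geodesics, agree outside sets of density zero. In particular, no positive density threshold holds for all pairs below a given volume bound, once that bound is large enough.
\end{cor}

\subsection{Road map}
Section \ref{sec:back} collects what we need about the trace formula, quadratic spaces and arithmetic manifolds. In Section \ref{sec:match} we give a criterion for two locally conjugate groups to contain equally many classes with a given characteristic polynomial. It is applied to an explicit pair of surfaces in Section \ref{sec:surf}, and to odd dimensions in Section \ref{sec:odd}. The two theorems are proved in Section \ref{sec:main}. The last section explains the construction in terms of endoscopy and discusses the remaining dimensions.

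\section{Background material}\label{sec:back}

\subsection{Closed geodesics and the trace formula}
Let $M=\Gamma\backslash\mathbb H^d$. An element $\gamma\ne1$ of $\Gamma$ has a translation length $\ell(\gamma)$ and a holonomy $m(\gamma)\in\SO(d-1)$. It is the $j(\gamma)$-th power of a primitive element. For $0\le q\le d-1$ put
\[
N(\ell)=\sum_{\ell(\gamma)=\ell}\frac{\ell}{j(\gamma)},\qquad
L_q(\ell)=\sum_{\ell(\gamma)=\ell}\frac{\ell}{j(\gamma)}\,
\frac{\tr\Lambda^q m(\gamma)}{e^{\rho\ell}\det(1-e^{-\ell}m(\gamma))},
\]
where the sums run over conjugacy classes. Expanding the determinant gives
\begin{equation}\label{eq:alt}
N(\ell)=\sum_{q=0}^{d-1}(-1)^qe^{(\rho-q)\ell}L_q(\ell).
\end{equation}
By the definition of $N$ and M\"obius inversion,
\begin{equation}\label{eq:mob}
N(\ell)=\sum_{k\ge1}\frac{\ell}{k}\,\nu_M\Big(\frac \ell k\Big),\qquad
\ell\,\nu_M(\ell)=\sum_{k\ge1}\mu(k)N\Big(\frac \ell k\Big).
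\end{equation}

Call a function $a:\C\to\R$ \emph{moderate} if its support is discrete and contains only finitely many non-real points, and $\sum_{|r|\le T}|a(r)|$ grows at most polynomially. We write $\hat f(r)=\int f(u)e^{iru}\,du$. Part (i) of the next proposition is the Selberg trace formula, see \cite{SW} and \cite[\S1.5]{Ke}. Part (ii) is the continuation of the logarithmic derivatives of the Selberg zeta functions, see \cite{Fr} and \cite[Ch.~3]{BO}.

\begin{prop}\label{prop:stf}
\textup{(i)} There are even moderate functions $a_q$, and distributions $I_q$ depending only on $d$ and $q$, such that for all $f\in C_c^\infty(\R)$
\[
\sum_r a_q(r)\hat f(r)=\vol(M)I_q(f)+\sum_{\ell>0}L_q(\ell)\big(f(\ell)+f(-\ell)\big).
\]
Here $a_0(r)=m_M(r)$ for $r\ne0$, and $a_0(0)=2m_M(0)$.

\textup{(ii)} The series $Z_q(s)=\sum_\ell L_q(\ell)e^{-s\ell}$ converges for $\Re s>\rho$ and continues meromorphically to $\C$. Its non-real poles are simple and lie on the imaginary axis. For $r>0$ the residue of $Z_0$ at $ir$ is $m_M(r)$.
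\end{prop}

\subsection{Quadratic spaces}\label{sub:quad}
Let $F$ be a number field, with adeles $\A$ and finite adeles $\A_f$. Let $(V,b)$ be a non-degenerate quadratic space over $F$ of dimension $2m$. Its discriminant is $(-1)^m\det b$ modulo squares, and $\chi_V$ denotes the corresponding Hecke character of order at most two. A similitude $h$ has a multiplier $\lambda(h)$, and is \emph{proper} if $\det h=\lambda(h)^m$. The spinor norm is denoted by $\theta$. We use the following standard facts, for which see \cite{OM}.

\begin{enumerate}
\item[(Q1)] Every multiplier $\lambda$ of $V_w$ satisfies $\chi_{V,w}(\lambda)=1$. This is seen by comparing the Hasse invariants of $b$ and $\lambda b$.

\item[(Q2)] Let $w$ be finite and odd, and let $L\subset V_w$ be a lattice whose Jordan components have even rank. Then every unit is the multiplier of a proper similitude preserving $L$. Indeed, $L$ is an orthogonal sum of scaled norm forms of split or unramified quadratic orders. The spinor norms of $\SO(L)$ contain all units. They fill out $F_w^\times$ if $L$ has both a unimodular and a $\varpi$-modular component, where $\varpi$ is a uniformizer.

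\item[(Q3)] Let $m\ge2$, let $V$ be indefinite at some real place, and let $K\subset\SO(V)(\A_f)$ be a compact open subgroup. Suppose that no non-trivial quadratic Hecke character is trivial on $\theta(K)$. Then $\SO(V)(\A_f)=\SO(V)(F)K$. This follows from strong approximation for the spinor kernel, because all totally positive elements of $F$ are spinor norms \cite[101:8, 104:4]{OM}.

\item[(Q4)] Suppose that $V$ is one-dimensional over a field $\cE=\cF(\sqrt\delta)$, and that the adjoint involution acts on $\cE$ by $\sqrt\delta\mapsto-\sqrt\delta$. Then $b$ is a trace form and has discriminant $N_{\cF/F}(\delta)$. By the projection formula for Hilbert symbols, the character of $\cE/\cF$ restricts to $\chi_V$ on $\A^\times$.
\end{enumerate}

\subsection{Arithmetic manifolds}\label{sub:arith}
We work with a pair of groups $G\subset\tG$ over a totally real field $F$, where $G$ is the kernel of a character $\lambda$ of $\tG$. There are two cases.

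\emph{The quaternion case.} Here $F=\Q$, and $B$ is an indefinite quaternion division algebra. We take $\tG=B^\times$, $\lambda=\nrd$ and $X=\mathbb H^2$.

\emph{The orthogonal case.} Here $F\ne\Q$, and $V$ has signature $(2n+1,1)$ at one real place $\infty_1$ and is positive definite at the others. We take $\tG$ to be the group of proper similitudes, so that $G=\SO(V)$. The space $X=\mathbb H^{2n+1}$ consists of the negative lines in $V_{\infty_1}$.

In both cases $G$ is anisotropic over $F$. The group $G(F)$ acts on $X$ by orientation preserving isometries, with kernel $\{\pm1\}$. For a compact open subgroup $K\subset G(\A_f)$ put $\Gamma_K=G(F)\cap K$. We call $K$ \emph{good} if $G(\A_f)=G(F)K$ and $\Gamma_K$ is torsion-free. Then $M_K=\Gamma_K\backslash X$ is a hyperbolic manifold, and
\begin{equation}\label{eq:vol}
\vol\big(G(F)\backslash(X\times G(\A_f))\big)=\vol(K)\vol(M_K).
\end{equation}
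Conjugation by $\tG(\A_f)$ preserves Haar measure on $G(\A_f)$. Hence good subgroups that are conjugate under $\tG(\A_f)$ give manifolds of equal volume.

Let $P_\gamma\in F[x]$ be the (reduced) characteristic polynomial of $\gamma$. If $\gamma$ is hyperbolic, then $P_\gamma$ determines its translation length and the eigenvalues of its holonomy. For such a polynomial $P$ and a good $K$, define
\[
n_K(P)=\sum_{P_\gamma=P}\frac{\ell(\gamma)}{j(\gamma)},
\]
summing over the conjugacy classes of $\Gamma_K$. Each $L_q(\ell)$ is a linear combination of the numbers $n_K(P)$ with $P$ of translation length $\ell$. The coefficients do not depend on $K$, and they are positive when $q=0$.

Choose a continuous $\varphi\ge0$ of compact support which is positive at the translation length of $P$. For any compact open subgroup $K$ put
\[
J_P(K)=\int_{G(F)\backslash(X\times G(\A_f))}\ \sum_{\gamma\in G(F),\,P_\gamma=P}
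\varphi(\dist(z,\gamma z))\,\mathbf 1_K(x^{-1}\gamma x)\,dz\,dx .
\]

\begin{lemma}\label{lem:J}
There is a constant $c_P>0$ such that $J_P(K)=c_P\vol(K)\,n_K(P)$ for every good $K$.
\end{lemma}
\begin{proof}
The domain of integration is $\Gamma_K\backslash(X\times K)$, and only elements of $\Gamma_K$ contribute. Unfold the sum over each conjugacy class. The centralizer of $\gamma$ in $\Gamma_K$ is cyclic, and has as fundamental domain a slab of thickness $\ell(\gamma)/j(\gamma)$ perpendicular to the axis. The function $\dist(z,\gamma z)$ is invariant under translation along the axis. So we can take $c_P$ to be the integral of $\varphi(\dist(z,\gamma z))$ over a slab of thickness one, which depends only on $P$.
\end{proof}

\section{Matching conjugacy classes}\label{sec:match}

The results of this section are elementary special cases of the analysis which underlies the stabilization of the trace formula \cite{LL,Ko}. Compare also the selectivity theorem of Chinburg and Friedman \cite{CF}, and the local-global principles in \cite{PR}. We give direct proofs. An element $h\in\tG(\A_f)$ is regarded as an element of $\tG(\A)$ with trivial archimedean components, and $T_\gamma$ denotes the centralizer of $\gamma$ in $G$.

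\begin{lemma}\label{lem:match}
Let $h\in\tG(\A_f)$. Suppose that every $\gamma\in G(F)$ with $P_\gamma=P$ has the following two properties.
\begin{enumerate}
\item[(i)] $T_\gamma$ is a product of Weil restrictions of norm-one tori of quadratic extensions.
\item[(ii)] For each $e=\pm1$ there is a $y\in\tG(\A)$ with $\lambda(y)=\lambda(h)^e$, such that $\gamma'=y\gamma y^{-1}$ lies in $G(F)$ and $yT_\gamma(F)y^{-1}=T_{\gamma'}(F)$.
\end{enumerate}
Then $J_P(hKh^{-1})=J_P(K)$ for every $K$.
\end{lemma}
\begin{proof}
By (i) and the Hasse norm theorem, $H^1(F,T_\gamma)$ injects into the product of the local cohomology groups. Hence two elements with polynomial $P$ that are conjugate in every $G(F_w)$ are conjugate in $G(F)$. The element $\gamma'$ is $G(F_w)$-conjugate to $h_w^e\gamma h_w^{-e}$ for every $w$, and this determines its class. So $\gamma\mapsto\gamma'$ is well defined on $G(F)$-conjugacy classes, and the maps for $e=1$ and $e=-1$ are inverse to each other.

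The class of $\gamma$ contributes
\[
\int_{T_\gamma(F)\backslash(X\times G(\A_f))}\varphi(\dist(z,\gamma z))\,\mathbf 1_K(x^{-1}\gamma x)\,dz\,dx
\]
to $J_P(K)$. Take $e=1$. The map $(z,x)\mapsto(y_{\infty_1}z,\;y_fxh^{-1})$ is a measure preserving bijection of $X\times G(\A_f)$. It carries the orbits of $T_\gamma(F)$ to those of $T_{\gamma'}(F)$. It therefore turns this integral into the contribution of $\gamma'$ to $J_P(hKh^{-1})$.
\end{proof}

\subsection{Quaternion algebras}

\begin{lemma}\label{lem:quat}
In the quaternion case, let $\chi_P$ be the character of the real quadratic field defined by $P$. If $\chi_P(\nrd h)=1$, then $J_P(hKh^{-1})=J_P(K)$.
\end{lemma}
\begin{proof}
The torus $T_\gamma$ is the norm-one torus of $\Q(\gamma)$. By class field theory $(\nrd h)^e=c\cdot\nrd s$, with $c\in\Q^\times$ and $s$ an idele of $\Q(\gamma)$. Since $B$ is indefinite, $c=\nrd\iota$ for some $\iota\in B^\times$. Apply Lemma \ref{lem:match} with $y=\iota s$.
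\end{proof}

\subsection{Orthogonal groups}
We only need two kinds of polynomials. We say that $P$ is of the \emph{first kind} if it is irreducible over $F$. We say that it is of the \emph{second kind} if $P=P_1P_2$, where $P_1$ is irreducible and reciprocal of degree $2n$, and $P_2$ is quadratic and prime to $P_1$.

In the second case each $\gamma$ with $P_\gamma=P$ gives an orthogonal decomposition
\[
V=U_\gamma\perp W_\gamma,\qquad U_\gamma=\ker P_1(\gamma),\quad W_\gamma=\ker P_2(\gamma).
\]
By (Q4) the discriminant of $U_\gamma$ depends only on $P_1$. Hence $\chi_P:=\chi_{W_\gamma}$ depends only on $P$. The same remark applies over the completions of $F$.

\begin{lemma}\label{lem:orth}
We have $J_P(hKh^{-1})=J_P(K)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $P$ is of the first kind;
\item[(b)] $P$ is of the second kind, $\chi_P\ne1$, and $\chi_P(\lambda(h))=1$.
\end{enumerate}
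\end{lemma}
\begin{proof}
Let $P_\gamma=P$. In case (a) put $\cE=F[\gamma]$. In case (b) put $\cE=F[\gamma|_{U_\gamma}]\times\cE_2$, where $\cE_2$ is the quadratic field of proper similitudes of the plane $W_\gamma$, together with $0$. In both cases $V$ is free of rank one over $\cE$. The adjoint involution $x\mapsto\bar x$ preserves each field factor and acts non-trivially on it. Let $\cF$ be its fixed algebra, which has dimension $n+1$.

We have $T_\gamma=\{x\in\cE:x\bar x=1\}$. This also holds when $\gamma$ acts as a scalar on $W_\gamma$. Indeed, an isometry commuting with $\gamma$ has determinant one on $U_\gamma$, so an element of $T_\gamma$ has determinant one on $W_\gamma$ as well. This proves (i) of Lemma \ref{lem:match}.

Put $\lambda=\lambda(h)^e$. By (Q1) we have $\chi_V(\lambda)=1$. In case (b) it follows that $\chi_{U_\gamma}(\lambda)=\chi_{W_\gamma}(\lambda)=1$. By (Q4) and class field theory we can therefore write
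\[
\lambda=c\,s\bar s,\qquad c\in\cF^\times,\quad s\in(\cE\otimes\A)^\times .
\]
Consider the form $b_c(x,x')=b(cx,x')$. It satisfies $b_c(sx,sx')=\lambda b(x,x')$. At each place $w$ it is thus isometric to $\lambda_wb$, and hence to $b$. By the Hasse--Minkowski theorem there is an $F$-linear map $\iota$ with $b(\iota x,\iota x')=b_c(x,x')$. Then $y=\iota s$ is an adelic similitude of $b$ with multiplier $\lambda$, and
\[
\det y=\lambda^{n+1}\det\iota/N_{\cF/F}(c).
\]
The element $\det\iota/N_{\cF/F}(c)$ of $F$ has square $1$. After composing $\iota$ with a rational reflection if necessary, $y$ is proper at all places. Since $s$ commutes with $T_\gamma$, conjugation by $y$ agrees on $T_\gamma$ with conjugation by $\iota$. This proves (ii).
\end{proof}

Our aim in the next two sections is to construct pairs of the following type.

\begin{defn}
Two hyperbolic manifolds form a \emph{close pair} with step $\ell_0$ if they have the same dimension and volume, if all their functions $L_q$ agree outside $\ell_0\Z$, and if their functions $L_0$ are not identical.
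\end{defn}

\section{A pair of surfaces}\label{sec:surf}

For the facts about quaternion algebras used here see \cite{MR}. Let $B$ be the quaternion algebra over $\Q$ ramified exactly at $3$ and $7$. It contains $E=\Q(\sqrt{21})$, whose fundamental unit $\eta=(5+\sqrt{21})/2$ has norm $1$. Put $\gamma_0=\eta^2$, which has trace $23$, and let $\cO$ be a maximal order containing $\gamma_0$.

The element $\Pi=\gamma_0-1$ has reduced norm $-21$. So it generates the maximal ideal of $\cO_w$ for $w=3,7$. The residue field is $\FF_{w^2}$, and conjugation by $\Pi$ induces its Frobenius automorphism. Define
\[
K_w=\{x\in\cO_w^1:\ x\equiv1+a\Pi \bmod \Pi^2\cO_w\text{ for some }a\in\Z\}\qquad(w=3,7),
\]
and $K_w=\cO_w^1$ for all other primes. Choose $g\in\cO_7^\times$ whose reduced norm is not a square modulo $7$. Put $K_1=\prod_wK_w$ and $K_2=gK_1g^{-1}$.

The groups $K_3$ and $K_7$ are pro-$3$ and pro-$7$ respectively. Together with strong approximation, this shows that $K_1$ and $K_2$ are good. The group $\cO^1/\{\pm1\}$ has coarea $4\pi$, and $[\cO_w^1:K_w]=w(w+1)$ for $w=3,7$. Both surfaces therefore have area $4\pi\cdot336$ and genus $337$.

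\begin{prop}\label{prop:surf}
The surfaces $M_{K_1}$ and $M_{K_2}$ form a close pair with step $2\log\eta$.
\end{prop}
\begin{proof}
Suppose that $P$ defines a real quadratic field other than $E$. This field is ramified at some prime $w\ne3,7$. So there is an $x\in\cO_w^\times$ with $\chi_P(\nrd(gx))=1$. As $x$ normalizes $K_1$, Lemmas \ref{lem:J} and \ref{lem:quat} give $n_{K_1}(P)=n_{K_2}(P)$. The remaining elements have eigenvalues $\pm\eta^{\pm k}$, so their lengths are multiples of $2\log\eta$.

Since $\gamma_0\in\Gamma_{K_1}$, it is now enough to show that $\Gamma_{K_2}$ has no element of length $\ell(\gamma_0)$. All its traces are congruent to $2$ modulo $21$, so such an element $\gamma$ would have trace $23$. Write $\gamma=\delta\gamma_0\delta^{-1}$ with $\delta\in B^\times$. We compute the local factors of $\chi_E(\nrd\delta)=1$.

The factor is $1$ at the places which split in $E$. These include $\infty$ and $5$. The order $\Z[\gamma_0]$ has discriminant $21\cdot5^2$, so it is maximal at every inert prime $w$. There $\delta\in\cO_w^\times E_w^\times$, and the factor is again $1$.

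Let $w=3$ or $7$, and suppose that $\delta'\gamma_0\delta'^{-1}\in K_w$ with $\delta'\in B_w^\times$. Write $\delta'\in uE_w^\times$ with $u\in\cO_w^\times$. Then $u\Pi u^{-1}\equiv u^{1-w}\Pi$ modulo $\Pi^2$. The residue of $u^{w-1}$ therefore lies in $\FF_w$. It has norm one, so it equals $\pm1$. Since $w\equiv3\bmod4$, the Legendre symbol of $\nrd u$ is $(u^{w-1})^{(w+1)/2}=1$. Thus $\chi_{E,w}(\nrd\delta')=1$.

We apply this to $\delta'=\delta$ at $3$, and to $\delta'=g^{-1}\delta$ at $7$. The local factors are $1$ and $-1$ respectively, which contradicts the product formula.
\end{proof}

\section{Odd dimensions}\label{sec:odd}

Fix $n\ge1$ and let $d=2n+1$.

\subsection{The quadratic space}
Choose a prime $p\equiv1\bmod2n$ with $p>2n+1$. Let $\zeta$ be a primitive $p$-th root of unity and put $\Omega=\Q(\zeta)$. Let $F$ be the subfield with $[\Omega:F]=2n$. It is totally real and different from $\Q$. Fix a real place $\infty_1$ of $F$.

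Let $v$ be the place of $F$ above $p$. We also write $v$ for the valuation of $\bar F_v$ with $v(F_v^\times)=\Z$, so that $v(\zeta-1)=1/2n$. We have $\Omega_v=F_v(t)$, where $t^{p-1}=-p$. Complex conjugation sends $t$ to $-t$, and
\[
\pi=(-1)^{n+1}t^{2n}
\]
is a uniformizer of $F_v$. Fix a non-square unit $u$ of $F_v$. Fix also an odd place $w_0$ of $F$ which splits completely in $\Omega$, and a primitive $p$-th root of unity $\zeta_0$ in its residue field.

By strong approximation there are infinitely many $\tau\in\cO_F$ such that $|\tau|<2$ at all real places other than $\infty_1$, and
\[
\tau\equiv2+u\pi^3\bmod\pi^4,\qquad \tau\equiv-\zeta_0-\zeta_0^{-1}\bmod w_0 .
\]
All but finitely many of them have $|\tau|>2$ at $\infty_1$, and we fix such a $\tau$. Let $E=F(\varepsilon)$, where $\varepsilon^2-\tau\varepsilon+1=0$. Then:
\begin{itemize}
\item $E$ splits at $\infty_1$ and is complex at the other real places;
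\item $E_v=F_v(\sqrt{u\pi})$ and $v(\varepsilon-1)=3/2$;
\item $E$ splits at $w_0$, where the residue of $\varepsilon$ has order $2p$.
\end{itemize}

Let $U=\Omega$ and $W=E$, each with the form $\Tr(x\bar x')$, where the trace is taken to $F$. Put
\[
V=U\perp W,\qquad \gamma_0=(\zeta,\varepsilon)\in\SO(V).
\]
We are in the orthogonal case of Section \ref{sub:arith}. Write $P_0=P_UP_W$ for the characteristic polynomial of $\gamma_0$.

In the basis $1,t,\dots,t^{2n-1}$, the space $U_v$ is the orthogonal sum of the lines through $1$ and $t^n$ and of the hyperbolic planes $\langle t^i,t^{2n-i}\rangle$ with $0<i<n$. Its discriminant is thus $\pi$. Since $U$ becomes hyperbolic over $\Omega$, the character $\chi_U$ is the unique quadratic character of the cyclic extension $\Omega/F$. Also $\chi_W=\chi_E$. The characters $\chi_U$ and $\chi_E$ are non-trivial and distinct at $v$. We record two consequences:
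\begin{equation}\label{eq:chars}
\begin{gathered}
\text{the quadratic characters of }E\Omega/F\text{ form the group }\cX_0=\langle\chi_U,\chi_E\rangle;\\
\chi_E\text{ is the only element of }\cX_0\text{ whose component at }v\text{ is }\chi_{E,v}.
\end{gathered}
\end{equation}

\subsection{The level at $v$}
For $x=(x_U,x_W)\in V_v$ put $\alpha(x)=\min(v(x_U),v(x_W))$. Then
\[
v(b(x,x'))\ge\alpha(x)+\alpha(x').
\]
We say that an endomorphism $Y$ has \emph{depth} at least $r$ if $\alpha(Yx)\ge\alpha(x)+r$ for all $x$. Let $\mathfrak J$ be the set of endomorphisms of depth at least $1/2n$. Define
\[
H_0=\{x\in G(F_v): x-1\text{ has depth at least }1/n\},\qquad H_1=\langle\gamma_0\rangle H_0 .
\]
The element $\gamma_0$ preserves $\alpha$, so it normalizes $H_0$. Since $\gamma_0^p\in H_0$, the group $H_1$ is the union of the $p$ cosets $\gamma_0^jH_0$. It is a compact open subgroup contained in $1+\mathfrak J$, hence a pro-$p$ group. The filtration by depth is a Moy--Prasad filtration, and our choice of $H_1$ is modelled on the affine generic elements of Gross and Reeder \cite{GR}.

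\begin{lemma}\label{lem:g}
There is a $g\in\tG(F_v)$ with $\lambda(g)=u$ which normalizes $H_0$.
\end{lemma}
\begin{proof}
The space $V_v$ is the orthogonal sum of the hyperbolic planes $\langle t^i,t^{2n-i}\rangle$ and the two planes $\langle1_U,1_W\rangle$ and $\langle t^n,\sqrt{u\pi}\rangle$. The value of $\alpha$ on a vector is the minimum of its values on the components. On each hyperbolic plane let $g$ multiply $t^i$ by $u$ and fix $t^{2n-i}$.

On each of the other two planes, the two basis vectors have the same value of $\alpha$, and they span a unimodular or a $\pi$-modular lattice. By (Q2) this lattice is preserved by a proper similitude with multiplier $u$, which we take for $g$. Then $g$ preserves $\alpha$, so it normalizes $H_0$.
\end{proof}

Put $H_2=gH_1g^{-1}$. The next lemma is what restricts the possible factorizations.

\begin{lemma}\label{lem:local}
Let $\gamma\in H_1\setminus H_0$. Then $P_\gamma=P_1P_2$ over $F_v$, where:
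\begin{enumerate}
\item[(a)] $P_1$ is irreducible and reciprocal of degree $2n$, and its roots $\xi$ satisfy $v(\xi-1)=1/2n$;
\item[(b)] the two roots of $P_2$ satisfy $v(\xi-1)>1/2n$;
\item[(c)] the plane $W_\gamma=\ker P_2(\gamma)$ is isometric to $W_v$.
\end{enumerate}
For $\gamma\in H_2\setminus H_0$ the same holds, except that $W_\gamma$ is isometric to $W_v$ scaled by $u$.
\end{lemma}
\begin{proof}
Let $\gamma\in\gamma_0^jH_0$ with $p\nmid j$. Then $\gamma-1$ differs from $(\zeta^j-1,0)$ by an endomorphism of depth at least $1/n$. Choose a unit $c\in F_v$ congruent to $(\zeta^j-1)^{2n}/\pi$ modulo the maximal ideal of $\Omega_v$. The endomorphism
\[
Y=(\gamma-1)^{2n}/(c\pi)
\]
has depth at least $0$. It is congruent modulo $\mathfrak J$ to the projection $e_0$ onto $U_v$.

It follows that $Y^2-Y$ is topologically nilpotent. Hence $e=\lim_kY^{p^k}$ exists, and is an idempotent commuting with $\gamma$ and congruent to $e_0$ modulo $\mathfrak J$. The element $z=ee_0+(1-e)(1-e_0)$ lies in $1+\mathfrak J$ and satisfies $ze_0=ez$. So the image of $e$ has dimension $2n$, and its kernel is $zW_v$.

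The eigenvalues of $Y$ are units on the image of $e$, and have positive valuation on its kernel. This gives the factorization and the stated valuations. A polynomial of degree $2n$ whose roots satisfy $v(\xi-1)=1/2n$ is irreducible. The set of roots of $P_\gamma$ with this valuation is stable under $\xi\mapsto\xi^{-1}$, so $P_1$ is reciprocal.

The orthogonal basis $x_1=1$, $x_2=\sqrt{u\pi}$ of $W_v$ has $b(x_1,x_1)=2$ and $b(x_2,x_2)=-2u\pi$. Since $z\in1+\mathfrak J$, we have
\[
v\big(b(zx_i,zx_k)-b(x_i,x_k)\big)>\alpha(x_i)+\alpha(x_k).
\]
The new diagonal entries are therefore congruent to $2$ modulo $\pi$ and to $-2u\pi$ modulo $\pi^2$, and the off-diagonal entry is divisible by $\pi$. Diagonalizing proves (c). The last assertion follows by conjugating with $g$.
\end{proof}

\subsection{The level away from $v$}
Let $L=\cO_\Omega\oplus\cO_E$. Let $\Sigma$ be the finite set consisting of $v$, $w_0$, the dyadic places, and the places dividing the discriminant of $P_0$. Outside $\Sigma$ the lattice $L_w$ is unimodular. Let $\cX$ be the finite group of Hecke characters of order at most two that are unramified at all finite places outside $\Sigma$. We define compact open subgroups $K_w\subset G(F_w)$, for the finite places $w\ne v$, as follows.

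\begin{enumerate}
\item[(1)] $K_{w_0}$ consists of the elements of $\SO(L_{w_0})$ that are congruent modulo $w_0$ to a power of $\gamma_0$.

\item[(2)] For $w\in\Sigma\setminus\{v,w_0\}$, the group $K_w$ is generated by $\gamma_0$ and a principal congruence subgroup of $\SO(L_w)$. Its level is fixed in the proof of Lemma \ref{lem:away}.

\item[(3)] For each $\chi\in\cX\setminus\cX_0$, choose a place $w_\chi\notin\Sigma$ which splits completely in $E\Omega$ and where $\chi$ is non-trivial. This is possible by \eqref{eq:chars} and Chebotarev's theorem. At this place $\gamma_0$ is a bounded element of a split maximal torus, so it fixes a chamber of the Bruhat--Tits building. Let $K_{w_\chi}$ be the stabilizer of that chamber.

\item[(4)] Choose $w_1\notin\Sigma$ which splits in $E$ and where $\chi_U$ is non-trivial. Choose $w_2\notin\Sigma$ which is inert in $E$ and splits completely in $\Omega$. At each of these places $L_w$ has an orthogonal summand with a basis $x,x'$ of isotropic eigenvectors of $\gamma_0$. Replace $x'$ by $\varpi x'$, and let $K_w$ be the stabilizer of the resulting lattice $L'_w$.

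\item[(5)] At all other places $K_w=\SO(L_w)$.
\end{enumerate}
The auxiliary places are taken to be distinct. In all cases $\gamma_0\in K_w$.

\begin{lemma}\label{lem:away}
If the levels in \textup{(2)} are high enough, then the following hold.
\begin{enumerate}
\item[(a)] No non-trivial quadratic Hecke character is trivial on $\theta(K_w)$ for all $w\ne v$.
\item[(b)] Let $\chi\notin\cX_0$ be a quadratic Hecke character. There are a finite place $w\ne v$ and an $x\in\tG(F_w)$ normalizing $K_w$ with $\chi_w(\lambda(x))=-1$.
\item[(c)] If $w\ne v$ and $\gamma\in K_w$ has characteristic polynomial $P_0$, then $\ker P_W(\gamma)$ is isometric to $W_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a place $w_\chi$, the group $\tG(F_w)$ acts on the building, and the image of the spin group is transitive on chambers \cite{Ti}. So any element of $\tG(F_w)$ can be made to stabilize our chamber by multiplying it with an element of $G(F_w)$ of trivial spinor norm. As $V_w$ is split, every element of $F_w^\times$ is therefore both a spinor norm of $K_w$ and a multiplier of its normalizer. At the places of types (4) and (5) the same is true for all units, by (Q2).

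A character outside $\cX$ is ramified at a place outside $\Sigma$. A character $\chi\in\cX\setminus\cX_0$ is non-trivial at $w_\chi$. This proves (b), and reduces (a) to the characters in $\cX_0$. Each non-trivial one is non-trivial at $w_1$ or at $w_2$, where $\theta(K_w)=F_w^\times$ by (Q2). This proves (a).

For (c), the plane $W_\gamma=\ker P_W(\gamma)$ is a scaled copy of $W_w$. There is nothing to prove when $w$ splits in $E$. If $w$ is inert and outside $\Sigma$, it is enough to show that $W_\gamma$ contains a unimodular lattice. Here $P_U$ and $P_W$ are coprime modulo $w$. So a $\gamma$-stable lattice is the orthogonal sum of its intersections with $\ker P_U(\gamma)$ and $W_\gamma$. This settles the places of type (5).

At $w_2$, the quotient $(L'_w)^\#/L'_w$ is a hyperbolic plane over the residue field, on which $\gamma$ acts by an isometry. Its eigenvalues there lie in the residue field, whereas $P_W$ is irreducible modulo $w_2$. So $W_\gamma$ contributes nothing to this quotient, and $L'_w\cap W_\gamma$ is unimodular.

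Finally let $w$ be of type (2), and suppose that (c) fails for arbitrarily high levels. By compactness, a sequence of counterexamples $\gamma_k$ converges to an element $\gamma_\infty$ in the closure of $\langle\gamma_0\rangle$, with polynomial $P_0$. The element $\gamma_\infty$ preserves $U_w$ and $W_w$, and its eigenvalues on $U_w$ are roots of unity. As $\varepsilon$ is not a root of unity, we get $\ker P_W(\gamma_\infty)=W_w$. The planes $\ker P_W(\gamma_k)$ then converge to $W_w$. They are eventually isometric to it, which is a contradiction.
\end{proof}

For $i=0,1,2$ define
\[
K_i=H_i\times\prod_{w\ne v}K_w,\qquad \Gamma_i=\Gamma_{K_i}.
\]
Then $K_2=gK_1g^{-1}$, and both of these groups contain $K_0$.

\begin{lemma}\label{lem:good}
The groups $K_1$ and $K_2$ are good.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:away}(a) and (Q3), we have $G(\A_f)=G(F)K_i$. Suppose that $\gamma\in\Gamma_i$ has prime order. This order is $p$, because $H_i$ is a pro-$p$ group. As $\gamma$ fixes a point of $X$ and has odd order, it has the eigenvalue $1$.

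Modulo $w_0$, the eigenvalues of $\gamma$ are those of some power $\gamma_0^k$. The eigenvalues of $\gamma_0$ have order $p$ or $2p$ modulo $w_0$, so $p\mid k$. All eigenvalues of $\gamma$ are then congruent to $\pm1$. They are $p$-th roots of unity and $w_0\nmid2p$, so they all equal $1$. Hence $\gamma=1$, a contradiction.
\end{proof}

\subsection{Comparison of the two groups}
By Dirichlet's theorem, the units of $E$ of norm one over $F$ form a group of rank one. Since $E$ has a real place, this group is $\{\pm\eta^k:k\in\Z\}$ for some $\eta$. Fix a real embedding of $E$ above $\infty_1$, and put $\ell_0=\big|\log|\eta|\big|$.

\begin{prop}\label{prop:exc}
If $n_{K_1}(P)\ne n_{K_2}(P)$, then $P=P_1P_2$. Here $P_1$ is the minimal polynomial over $F$ of a primitive $p$-th root of unity. The roots of $P_2$ are norm-one units of $E$ which are congruent to $1$ above $v$. In particular, the translation length of $P$ lies in $\ell_0\Z$.
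\end{prop}
\begin{proof}
By Lemma \ref{lem:J} we have $J_P(K_1)\ne J_P(K_2)$. Suppose that no element of $H_1\setminus H_0$ has polynomial $P$. Then the same is true of its conjugate $H_2\setminus H_0$, and $J_P(K_1)=J_P(K_0)=J_P(K_2)$. So $P$ must factor over $F_v$ as in Lemma \ref{lem:local}.

The factor $P_2$ is the polynomial of a rotation of an anisotropic plane. It is therefore either irreducible over $F_v$ or equal to $(x-1)^2$. It follows that $P$ is of the first kind, or else $P_1,P_2\in F[x]$ and $P$ is of the second kind. The first possibility is excluded by Lemma \ref{lem:orth}(a) with $h=g$.

By Lemma \ref{lem:local}(c), we now have $\chi_{P,v}=\chi_{E,v}$. This character is ramified, so $\chi_{P}(\lambda(g))=-1$. Suppose that $\chi_P\notin\cX_0$. Take $x$ as in Lemma \ref{lem:away}(b) and put $h=gx$. Then $\chi_P(\lambda(h))=1$ and $hK_1h^{-1}=K_2$, which contradicts Lemma \ref{lem:orth}(b). Hence $\chi_P\in\cX_0$, and \eqref{eq:chars} gives $\chi_P=\chi_E$.

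Let $\gamma$ be an element of $\Gamma_1$ or $\Gamma_2$ with polynomial $P$. Its eigenvalues are algebraic integers. The plane $W_\gamma$ has the same discriminant as $W$, so the roots of $P_2$ are norm-one units of $E$. It also follows that $W_\gamma$ is indefinite at $\infty_1$. Thus $U_\gamma$ is definite at all real places, and the translation length of $\gamma$ is read off from $P_2$.

By Kronecker's theorem the roots $\xi$ of $P_1$ are roots of unity. They satisfy $v(\xi-1)=v(\zeta-1)$, so they have order $p$.
\end{proof}

\subsection{A geodesic without a partner}

\begin{lemma}\label{lem:missing}
No element of $\Gamma_2$ has characteristic polynomial $P_0$.
\end{lemma}
\begin{proof}
Let $\gamma$ be such an element. The plane $\ker P_W(\gamma)$ is isometric to $W$ scaled by some $a\in F^\times$. We have $\chi_{E,w}(a)=1$ at $\infty_1$, where $E$ splits. The same holds at the other real places, where both planes are positive definite. It holds at all finite places $w\ne v$ by Lemma \ref{lem:away}(c).

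The eigenvalue $\zeta$ of $\gamma$ shows that $\gamma\notin H_0$. So Lemma \ref{lem:local} gives $\chi_{E,v}(a)=\chi_{E,v}(u)=-1$. This contradicts the product formula.
\end{proof}

\begin{prop}\label{prop:odd}
The manifolds $M_{K_1}$ and $M_{K_2}$ form a close pair with step $\ell_0$.
\end{prop}
\begin{proof}
The volumes agree by \eqref{eq:vol}. The functions $L_q$ agree outside $\ell_0\Z$ by Proposition \ref{prop:exc}. We show that the functions $L_0$ differ at $\ell(\gamma_0)$.

Let $P=P_1P_2$ have this translation length, and suppose that $n_{K_1}(P)\ne n_{K_2}(P)$. By Proposition \ref{prop:exc}, the roots of $P_2$ are $\pm\varepsilon^{\pm1}$, and the congruence at $v$ forces $P_2=P_W$. Modulo $w_0$, the roots of $P$ are the eigenvalues of some $\gamma_0^k$. The residue of $\varepsilon$ has order $2p$, so it must be that of $\varepsilon^{\pm k}$. Hence $k\equiv\pm1\bmod2p$, and $P_1\equiv P_U$ modulo $w_0$. The $p$-th roots of unity are distinct modulo $w_0$, so $P=P_0$.

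The difference of the two values $L_0(\ell(\gamma_0))$ is therefore a positive multiple of $n_{K_1}(P_0)-n_{K_2}(P_0)$. This number is positive, because $\gamma_0\in\Gamma_1$ and by Lemma \ref{lem:missing}.
\end{proof}

\section{The main theorem}\label{sec:main}

For a quantity attached to $M_1$ and $M_2$, we use the prefix $\Delta$ for the difference of its two values.

\subsection{Periodicity of the spectral difference}

\begin{lemma}\label{lem:per}
Let $a$ be moderate, and suppose that
\[
\sum_ra(r)\hat f(r)=\sum_{k\in\Z}b_kf(k\ell_0)\qquad\text{for all }f\in C_c^\infty(\R).
\]
Then $a$ is supported on $\R$ and has period $\omega=2\pi/\ell_0$. Moreover
\[
b_k=\ell_0\sum_{0\le r<\omega}a(r)e^{ik\ell_0r}.
\]
\end{lemma}
\begin{proof}
Apply the hypothesis to $(e^{i\omega u}-1)f(u)$. The right hand side vanishes. So the moderate function $a'(r)=a(r-\omega)-a(r)$ satisfies $\sum_r a'(r)\hat f(r)=0$ for all $f$.

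The finite sum $\sum_{r\notin\R}a'(r)e^{iru}$ is then a tempered distribution in $u$. Any one of its terms can be isolated by a differential operator with constant coefficients, and $e^{iru}$ is not tempered for $r\notin\R$. Hence $a'$ vanishes off $\R$. Since the Fourier transform is injective, it vanishes on $\R$ too.

Thus $a$ is periodic. Its non-real support is finite, and must therefore be empty. The formula for $b_k$ is Poisson summation.
\end{proof}

\begin{mainthm}
For $d=2$ and for odd $d\ge3$, there are non-isospectral hyperbolic $d$-manifolds of equal volume which satisfy \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{mainthm}
\begin{proof}
Take a close pair from Proposition \ref{prop:surf} or Proposition \ref{prop:odd}. By \eqref{eq:alt}, the function $\Delta N$ is supported on $\ell_0\Z$. If $\ell\notin\ell_0\Z$, then no $\ell/k$ lies in $\ell_0\Z$. So (a) follows from \eqref{eq:mob}.

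Subtract the two trace formulas in Proposition \ref{prop:stf}(i). The volume terms cancel. So Lemma \ref{lem:per} applies to each $\Delta a_q$, with $b_0=0$ and $b_k=\Delta L_q(|k|\ell_0)$ for $k\ne0$. For $q=0$ the sequence $b_k$ is not identically zero. Hence $\Delta a_0$ is a non-zero periodic function on $\R$ with discrete support. This proves (b), and shows that the manifolds are not isospectral.

The lemma also shows that every $\Delta L_q$ is bounded. By \eqref{eq:alt} and \eqref{eq:mob},
\[
\ell\,\Delta\nu(\ell)=e^{\rho\ell}\big(\Delta L_0(\ell)+o(1)\big)\qquad(\ell\in\ell_0\Z,\ \ell\to\infty).
\]
Summing over $\ell\le T$ gives the upper bound in (c).

For the lower bound, note that $\Delta L_0(k\ell_0)$ is a non-zero linear combination of $R$ sequences $z^k$, for some $R$, with distinct $z$ on the unit circle. The Vandermonde matrix of these numbers $z$ is invertible. So among any $R$ consecutive values of $k$ there is one with $|\Delta L_0(k\ell_0)|\ge c'$, where $c'>0$ is a constant. The last $R$ terms of the sum $\Dl(T)$ therefore give the lower bound.
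\end{proof}

\subsection{Optimality of the length discrepancy}
The following argument uses the alternating sum \eqref{eq:alt}, as does the proof of \cite[Thm.~2]{Ke}.

\begin{secondthm}
Two hyperbolic $d$-manifolds with $\Dl(T)=o(e^{\rho T}/T)$ are isospectral.
\end{secondthm}
\begin{proof}
By \eqref{eq:mob},
\[
\sum_{\ell\le T}|\Delta N(\ell)|\le\sum_{k\ge1}\frac Tk\,\Dl\Big(\frac Tk\Big)
=o(e^{\rho T})+O(Te^{\rho T/2})=o(e^{\rho T}).
\]
Hence the series
\[
\Phi(s)=\sum_\ell\Delta N(\ell)e^{-(s+\rho)\ell}
\]
converges absolutely for $\Re s>0$. By partial summation, $\sigma\Phi(\sigma+ir)\to0$ as $\sigma\to0^+$ for each real $r$.

On the other hand, \eqref{eq:alt} gives
\[
\Phi(s)=\sum_{q=0}^{d-1}(-1)^q\Delta Z_q(s+q).
\]
Let $r>0$. By Proposition \ref{prop:stf}(ii), the terms with $q\ge1$ are holomorphic at $ir$, and the term with $q=0$ has residue $\Delta m(r)$ there. So $\Delta m(r)=0$ for all $r>0$. Thus $\Ds(T)$ is bounded, and the manifolds are isospectral by the first criterion in \eqref{eq:kelmer}.
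\end{proof}

\section{Concluding remarks and open cases}

The remarks in this section are interpretation only, and none of the proofs depends on them.

In the language of \cite{LL,Ko}, the classes that survive in Proposition \ref{prop:exc} come from the endoscopic group $\SO(W)\times\SO(U)$. The form of this group that occurs here is compact at infinity, apart from a single factor $\SO(1,1)$. Its automorphic spectrum in a fixed weight is then governed by the Hecke characters of a torus of unit rank one, whose parameters form arithmetic progressions. The level at $v$ excludes the larger endoscopic groups. The places $w_\chi$ exclude the other quadratic fields. For surfaces the same role is played by the dihedral forms attached to $\Q(\sqrt{21})$, as in the analysis of Bartel and Page \cite{BP}.

In even dimensions $d\ge4$ the quadratic space has odd dimension, so every similitude is a scalar multiple of an isometry and our construction has no analogue. The closest substitute for $\SO(1,1)$ appears to be $\SO(2,1)$. This suggests that arithmetic examples have $\Ds(T)$ of order at least $T^2$, but we have not proved it. It remains open whether the thresholds $o(T)$ and $o(e^{\rho T}/T)$ are sharp in these dimensions, and whether they can be attained by non-arithmetic manifolds in any dimension.

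\end{document}
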